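\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\gds}{{g_{\it d}sin}}
\DeclareMathOperator{\pds}{{p_{\it d}sin}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal Simplex Inequalities for High-Dimensional Sines]
{On Optimal Exponents in Simplex-Type Inequalities\\ for High-Dimensional Sine Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all powers of the $d$-dimensional hypersine that satisfy the simplex inequality in a real pre-Hilbert space. Lerman and Whitehouse proved that its $d$-th root is a $d$-semimetric. We show that the $q$-th power of this root is a $d$-semimetric if and only if $q\le 2\log(d+1)/\log(2+2/d)$, and we find the best constant in the simplex inequality for every $q>0$. The proof reduces the problem to a sharp entropy inequality, which also gives the optimal exponent for the Vandermonde product of distances. Finally, for both the polar sine and the hypersine, we determine how many controlling terms are needed for a relaxed simplex inequality to hold with high probability with respect to Ahlfors regular measures.
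\end{abstract}
\maketitle

\section{Introduction}

We find the optimal form of the simplex inequality for the high-dimensional sine functions. In particular, we show that the known exponent for the hypersine can be multiplied by a factor that tends to infinity with the dimension, and we compute this factor exactly.

The polar sine and the hypersine are classical measures of the angle at a vertex of a simplex; see Eriksson~\cite{Er} for their history. Let $H$ be a real pre-Hilbert space and let $S=(v_1,\ldots,v_{d+1})$ be vectors in $H$. The polar sine $\pds_0(S)$ compares the volume of the parallelotope spanned by $S$ with the product of its edge lengths. The function $\gds_0(S)$ compares the same volume with the volumes of the facets, and $\gds_0(S)^d$ is the hypersine. Both are defined in Subsection~\ref{sub:sines}, and we take both to be nonnegative.

Write $S_i(u)$ for the tuple obtained from $S$ by putting $u$ in place of $v_i$. In the terminology of Deza and Rosenberg~\cite{DR}, a symmetric function $f:E^{d+1}\to[0,\infty)$ is a \emph{$d$-semimetric} on a set $E$ if
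\[
f(S)\le\sum_{i=1}^{d+1}f(S_i(u))\quad\text{for all }S\in E^{d+1}\text{ and }u\in E .
\]
Lerman and Whitehouse~\cite[Theorem~1.1]{LW} proved that $\pds_0$ and $\gds_0$ are $d$-semimetrics on $H\setminus\{0\}$. Beyn~\cite{Be1} later gave another proof for the polar sine, and Kiss, Marichal and Teheux~\cite{KMT} studied best constants in other simplex inequalities.

If $f^q$ is a $d$-semimetric, then so is every smaller positive power of $f$. The strength of a simplex inequality is therefore measured by the largest admissible $q$. To our knowledge, no exponent larger than the value $q=1$ of~\cite{LW} was known for $\gds_0$. We set
\[
q_d=\frac{2\log(d+1)}{\log(2+2/d)} .
\]
Thus $q_1=1$, $q_2=2$, $q_3=2.826\ldots$, and $q_d\sim2\log_2d$ as $d\to\infty$.

\begin{theorem}\label{thm:main}
If $d\in\mathbb N$, $\dim(H)\ge d+1$ and $q>0$, then $(\gds_0)^q$ is a $d$-semimetric on $H\setminus\{0\}$ if and only if $q\le q_d$. More precisely,
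\begin{equation}\label{eq:main}
\gds_0(S)^q\le\max\left\{1,\frac{(2+2/d)^{q/2}}{d+1}\right\}\sum_{i=1}^{d+1}\gds_0(S_i(u))^q
\quad\text{for all }S\in H^{d+1},\ u\in H\setminus\{0\},
\end{equation}
and the constant is the best possible for every $q$. If $q\le q_d$ and $S$ is linearly independent, then equality holds exactly when $u$ is a multiple of one of the $v_i$.

For the polar sine, the best constant in the corresponding inequality is $\max\{1,(d+1)^{q-1}\}$.
\end{theorem}

Thus the exponent of~\cite{LW} is optimal for the polar sine, whereas for $\gds_0$ it is optimal only when $d=1$. The hypersine itself is a $d$-semimetric exactly when $d\le2$. The case $q=q_d$ also gives
\begin{equation}\label{eq:max}
\gds_0(S)\le\sqrt{2+2/d}\;\max_i\gds_0(S_i(u)),
\end{equation}
with the best possible constant. This constant is at most $2$ in all dimensions, while the one that follows from~\cite{LW} is $d+1$.

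Our proof relates the hypersine to the Vandermonde product
\[
\mathcal V(x_1,\ldots,x_{d+1})=\prod_{i<j}\|x_i-x_j\| .
\]
Beyn~\cite{Be1,Be2} showed that $\mathcal V$ is a $d$-semimetric on the plane for all $d$, and on every Euclidean space for $d=2$. The planar case with $d=2$ is Hayashi's inequality~\cite{Ha}. Beyn also observed that a regular tetrahedron and its center violate the simplex inequality for $d=3$, although they do not violate it for $\mathcal V^{1/6}$ \cite[Example~1]{Be2}. We show that the regular simplex is the only obstruction.

\begin{corollary}\label{cor:vand}
If $0<q\le q_d/d$, then $\mathcal V^q$ is a $d$-semimetric on every real pre-Hilbert space $H$. If $\dim(H)\ge d$, then this fails for all $q>q_d/d$.
\end{corollary}

The second theorem of~\cite{LW} concerns simplex inequalities with fewer terms, which are used in the study of Menger-type curvatures~\cite{LW1}. Let $f$ be $\pds$ or $\gds$, let $1\le k\le d$, and define
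\[
U_C^k(f,S,w)=\Big\{u\in H:\ f_w(S)\le C\sum_{i\in I}f_w(S_i(u))\ \text{ for all }I\subseteq\{1,\ldots,d+1\}\text{ with }|I|=k\Big\}.
\]
We say that $f$ satisfies a \emph{$k$-term inequality with high probability in dimension $\gamma$} if, for every $\gamma$-dimensional Ahlfors regular measure $\mu$ on $H$ and every $\epsilon>0$, there is a constant $C$ such that
\[
\mu\big(U^k_C(f,S,w)\cap B(w,r)\big)\ge(1-\epsilon)\,\mu(B(w,r))
\]
for all $S\in H^{d+1}$, $w\in\supp(\mu)$ and $0<r\le\diam(\supp(\mu))$. The polar sine with $k\le2$ is treated in \cite[Theorem~1.2 and Remark~5.2]{LW}. Section~6 of that paper asks about larger $k$ and about $\gds$. For Ahlfors regular measures the answer is as follows.

\begin{theorem}\label{thm:ar}
If $\dim(H)\ge d+1$, $1\le k\le d$ and $\gamma>0$, then $\pds$ satisfies a $k$-term inequality with high probability in dimension $\gamma$ if and only if $\gamma>d+1-k$, and $\gds$ does so if and only if $\gamma>d$. In the positive cases $C$ depends only on $\epsilon$, $\gamma$, $d$ and the regularity constant of $\mu$.
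\end{theorem}

Section~\ref{sec:not} fixes the notation and states three elementary facts, whose proofs are in the appendix. Section~\ref{sec:id} computes the effect of replacing one argument of a sine function, and Section~\ref{sec:ent} proves the entropy inequality. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:vand} in Section~\ref{sec:simplex}, and Theorem~\ref{thm:ar} in Section~\ref{sec:ar}. Section~\ref{sec:final} lists some remaining questions.

\section{Notation, Definitions, and Elementary Propositions}\label{sec:not}

Throughout the paper $n=d+1$, logarithms are natural, and $B(w,r)$ is the closed ball of center $w$ and radius $r$.

\subsection{Contents and Sine Functions}\label{sub:sines}
The content $M_k(v_1,\ldots,v_k)$ is the square root of the Gram determinant of $v_1,\ldots,v_k$, and $M_0=1$. Appending a vector multiplies the content by the distance of that vector from the span of the others. We call this the \emph{height formula}. For a linearly independent $S=(v_1,\ldots,v_n)$ we set
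\[
\pds_0(S)=\frac{M_{d+1}(S)}{\prod_{j=1}^n\|v_j\|},\qquad
\gds_0(S)=\frac{M_{d+1}(S)}{\big(\prod_{j=1}^nM_d(S\setminus\{v_j\})\big)^{1/d}} .
\]
Both functions are zero if $S$ is linearly dependent. They are symmetric, and they do not change when an argument is multiplied by a nonzero scalar. We obtain $\pds_w$ and $\gds_w$ by subtracting $w$ from each argument.

\subsection{Faces and Their Normals}
Let $S$ be linearly independent, with span $V$. For $I\subseteq\{1,\ldots,n\}$ we let $L_I$ be the span of $\{v_j:j\notin I\}$, and we abbreviate $L_{\{i\}}$ and $L_{\{i,j\}}$ to $L_i$ and $L_{ij}$. Let $\nu_i$ be a unit vector in $V$ orthogonal to $L_i$. Up to scaling, $\nu_1,\ldots,\nu_n$ is the basis of $V$ dual to $S$. For $i\ne j$, the sine of the dihedral angle between $L_i$ and $L_j$ is
\[
\sigma_{ij}=\big(1-\langle\nu_i,\nu_j\rangle^2\big)^{1/2}>0 .
\]
Since $1-c^2\le2(1-c)$ for all $c$, we have $\sigma_{ij}\le\|\nu_i-\nu_j\|$.

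\subsection{Entropy and Related Constants}
We write $\varphi(x)=-x\log x$, with $\varphi(0)=0$, so that $\varphi''(x)=-1/x$. The set of probability vectors in $\mathbb R^n$ is denoted by $\Delta_n$, and the entropy of $a\in\Delta_n$ by $h(a)=\sum_i\varphi(a_i)$. For $n=d+1\ge2$ we define
\[
\kappa_n=\frac{d\log(2n/d)}{\log n}=\frac{2d}{q_d},\qquad
c_n=d-\kappa_n=\frac{d\log(d/2)}{\log n},
\]
and for $d\ge3$ we define
\[
\theta_d=\frac{(d-1)\log\big(d/(d-1)\big)}{\log d}<1 .
\]

\begin{proposition}\label{prop:const}
We have $\kappa_2=\kappa_3=2$. If $n\ge4$, then $\kappa_n>\kappa_{n-1}$, and $\delta=c_n-c_{n-1}$ satisfies $\delta>7/9$ and $\delta-\theta_{n-1}>0.135$.
\end{proposition}

\begin{lemma}\label{lem:one}
Let $0<x_0<1$, and let $G$ be continuous on $[x_0,1]$ and twice continuously differentiable on $[x_0,1)$. If $G(x_0)=G'(x_0)=G(1)=0$ and $xG''(x)$ is strictly decreasing, then $G>0$ on $(x_0,1)$.
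\end{lemma}

The next inequality is a reformulation of the case of blocks of size $d-1$ in a theorem of Bristiel and Caputo~\cite[Theorem~1.1]{BC}. We include a short proof for completeness.

\begin{proposition}\label{prop:bc}
If $d\ge3$ and $b\in\Delta_d$, then $\sum_j\varphi(1-b_j)\ge\theta_d\,h(b)$. Equality holds when $b$ is uniform.
\end{proposition}

\section{Replacement Identities for High-Dimensional Sine Functions}\label{sec:id}

In this section $S$ is linearly independent and $u\in H\setminus\{0\}$. We put
\[
\lambda_i=\langle u,\nu_i\rangle,\qquad\tau=\dist(u,V).
\]

\subsection{An Identity for $\gds_0$}

\begin{proposition}\label{prop:id}
If $u\in L_i$, then $\gds_0(S_i(u))=0$. Otherwise,
\begin{equation}\label{eq:id}
\left(\frac{\gds_0(S_i(u))}{\gds_0(S)}\right)^{d}
=\prod_{j\ne i}\frac{\dist(u,L_i)}{\sigma_{ij}\dist(u,L_{ij})}
=\prod_{j\ne i}\left(\frac{\lambda_i^2+\tau^2}{\|\lambda_i\nu_i-\lambda_j\nu_j\|^2+\sigma_{ij}^2\tau^2}\right)^{1/2}.
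\end{equation}
\end{proposition}

\begin{proof}
The first assertion is clear. If $u\notin L_i$, we apply the height formula to each content in the definition of $\gds_0(S_i(u))$ that involves $u$. This gives Eriksson's product formula~\cite{Er} in the form
\begin{equation}\label{eq:prod}
\gds_0(S_i(u))^d=K_i\prod_{j\ne i}\frac{\dist(u,L_i)}{\dist(u,L_{ij})},
\end{equation}
where $K_i>0$ does not depend on $u$.

The orthogonal complement of $L_{ij}$ in $V$ is spanned by $\nu_i$ and $\nu_j$. Inverting their Gram matrix shows that the projection of $u$ onto this plane has squared length
$(\lambda_i^2+\lambda_j^2-2\lambda_i\lambda_j\langle\nu_i,\nu_j\rangle)/\sigma_{ij}^2$. Hence
\[
\dist(u,L_i)^2=\lambda_i^2+\tau^2,\qquad
\sigma_{ij}^2\dist(u,L_{ij})^2=\|\lambda_i\nu_i-\lambda_j\nu_j\|^2+\sigma_{ij}^2\tau^2 .
\]
For $u=v_i$ we have $\lambda_j=\tau=0$, so \eqref{eq:prod} becomes $\gds_0(S)^d=K_i\prod_{j\ne i}\sigma_{ij}$. Dividing \eqref{eq:prod} by this equality proves \eqref{eq:id}.
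\end{proof}

\subsection{Lower Bounds by Elevation Sines}
When $I=\{1,\ldots,n\}$, the first inequality below is the simplex inequality of~\cite{LW} for the polar sine. Our argument for general $I$ is essentially the one given in~\cite{Be1} for that case.

\begin{proposition}\label{prop:elev}
For every nonempty $I\subseteq\{1,\ldots,n\}$ and every $1\le j\le n$,
\[
\sum_{i\in I}\pds_0(S_i(u))\ge\frac{\dist(u,L_I)}{\|u\|}\,\pds_0(S),
\qquad
\gds_0(S_j(u))\ge\frac{\dist(u,L_j)}{\|u\|}\,\gds_0(S).
\]
\end{proposition}

\begin{proof}
We may assume that the $v_i$ are unit vectors. Write $u=\sum_it_iv_i+u'$ with $u'\perp V$. The height formula and the bound $\dist(v_i,L_i)\le1$ give
\[
\|u\|\,\frac{\pds_0(S_i(u))}{\pds_0(S)}=\frac{\dist(u,L_i)}{\dist(v_i,L_i)}
=\Big(t_i^2+\frac{\tau^2}{\dist(v_i,L_i)^2}\Big)^{1/2}\ge(t_i^2+\tau^2)^{1/2}.
\]
By the triangle inequality,
\[
\sum_{i\in I}(t_i^2+\tau^2)^{1/2}\ge\Big(\Big(\sum_{i\in I}|t_i|\Big)^2+\tau^2\Big)^{1/2}
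\ge\Big\|\sum_{i\in I}t_iv_i+u'\Big\|\ge\dist(u,L_I).
\]
This proves the first inequality. The second follows from \eqref{eq:id}, because $\sigma_{ij}\dist(u,L_{ij})\le\|u\|$.
\end{proof}

\section{A Sharp Entropy Inequality}\label{sec:ent}

For $a\in\Delta_n$ we define
\[
E_n(a)=\sum_{i<j}\varphi(a_i+a_j)-\sum_i\varphi(1-a_i)-c_nh(a).
\]
This function vanishes at the vertices of $\Delta_n$, and by the choice of $c_n$ it vanishes at the uniform vector.

\begin{theorem}\label{thm:ent}
If $n\ge2$, then $E_n\ge0$ on $\Delta_n$. If $n\ge4$, then $E_n$ vanishes only at the vertices and at the uniform vector.
\end{theorem}

Bristiel and Caputo~\cite{BC} obtained sharp lower bounds in terms of $h(a)$ for each of the two sums in $E_n$. Theorem~\ref{thm:ent} says that the deficit in their bound for the first sum is at least the deficit in their bound for the second, so it does not follow by combining those bounds.

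We argue by induction on $n$. Since $c_2=-1$ and $c_3=0$, the functions $E_2$ and $E_3$ vanish identically. For the rest of this section $n\ge4$, $\delta=c_n-c_{n-1}$ and $\theta=\theta_d$. We first show that all coordinates except the largest can be made equal, and then treat the resulting function of one variable.

\subsection{Equalizing the Smaller Coordinates}

\begin{lemma}\label{lem:eq}
Let $b\in\Delta_d$ and $t\ge\max_jb_j$. If
\[
F(y)=\varphi(t+y)-\varphi(t+1-y)+\varphi(1-y)-\delta\varphi(y),
\]
then $\sum_jF(b_j)\ge d\,F(1/d)$.
\end{lemma}

\begin{proof}
Suppose first that $t\ge1/2$. We write $F(y)=[\varphi(1-y)-\theta\varphi(y)]+R(y)$. By Proposition~\ref{prop:bc}, the sum of the bracket over $y=b_1,\ldots,b_d$ is smallest when $b$ is uniform. It thus suffices to show that $R$ is convex on $[0,1]$. We have
\[
yR''(y)=\delta-\theta-\frac{y(1-2y)}{(t+y)(t+1-y)} .
\]
The fraction is nonpositive for $y\ge1/2$. For $y\le1/2$ it is at most $y(1-2y)/(3/4+y-y^2)$. This quotient is less than $m=0.135$, because the quadratic $(2-m)y^2-(1-m)y+3m/4$ has discriminant $4m^2-8m+1<0$. Proposition~\ref{prop:const} now gives $R''>0$.

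Suppose next that $t<1/2$. The numbers $b_j$ and $1/d$ all lie in $[0,t]$, so it suffices to show that on this interval $F$ lies above its tangent at $1/d$. For $0<z\le t$ we have $(t+z)(t+1-z)\ge2z$. Since $\delta>7/9$,
\[
F''(z)=\frac\delta z-\frac1{1-z}-\frac{1-2z}{(t+z)(t+1-z)}
\ge\frac{\delta-1/2}{z}-\frac z{1-z}\ge\frac5{18z}-\frac z{1-z} .
\]
The last expression is decreasing and equals $1/3$ at $z=1/3$. On $[1/3,1/2]$ we bound $5/(18z)$ from below by its tangent at $1/3$, and $z/(1-z)$ from above by its chord. Consequently, for $z\in(0,t]$,
\[
F''(z)>0\quad\text{if }z\le\tfrac13,\qquad
F''(z)\ge\tfrac13-\tfrac{11}2\big(z-\tfrac13\big)\quad\text{if }z\ge\tfrac13 .
\]
The difference between $F(y)$ and the tangent equals $\int_{1/d}^y(y-z)F''(z)\,dz$. As $1/d\le1/3$, it is nonnegative when $y\le1/3$. If $y=1/3+\eta\le t$ with $\eta>0$, then $\eta<1/6$ and the difference is at least
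\[
\int_0^\eta(\eta-\zeta)\Big(\frac13-\frac{11}2\zeta\Big)d\zeta=\frac{\eta^2(2-11\eta)}{12}>0 .\qedhere
\]
\end{proof}

\subsection{The Case of One Distinguished Coordinate}

\begin{lemma}\label{lem:line}
The function $G(x)=E_n\big(\frac{1-x}d,\ldots,\frac{1-x}d,x\big)$ is positive on $(1/n,1)$.
\end{lemma}

\begin{proof}
We have $G(1/n)=G(1)=0$, and $G'(1/n)=0$ because $E_n$ is symmetric. Explicitly,
\begin{multline*}
G(x)=d\,\varphi\Big(\frac{1+(d-1)x}d\Big)+\binom d2\varphi\Big(\frac{2(1-x)}d\Big)-\varphi(1-x)\\
-d\,\varphi\Big(\frac{d-1+x}d\Big)-c_n\Big(\varphi(x)+d\,\varphi\Big(\frac{1-x}d\Big)\Big).
\end{multline*}
Differentiating twice and using $d-2-c_n=\kappa_n-2$, we get
\[
xG''(x)=c_n-\frac{(d-1)^2x}{1+(d-1)x}+\frac x{d-1+x}-(\kappa_n-2)\frac x{1-x} .
\]
The derivative of the right-hand side is
\[
-\frac{(d-1)^2}{(1+(d-1)x)^2}+\frac{d-1}{(d-1+x)^2}-\frac{\kappa_n-2}{(1-x)^2} .
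\]
It is negative, since $d-1+x\ge1+(d-1)x$ and $\kappa_n>2$. Lemma~\ref{lem:one} completes the proof.
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:ent}}
Assume that $E_d\ge0$, and let $a\in\Delta_n$ be neither uniform nor a vertex. By symmetry we may take $x=a_n$ to be its largest coordinate, so that $1/n<x<1$. Put $s=1-x$ and $t=x/s$, and write $a_j=sb_j$ for $j\le d$. Then $b\in\Delta_d$ and $t\ge\max_jb_j$. For distinct $i,j\le d$,
\[
a_j+a_n=s(t+b_j),\qquad 1-a_j=s(t+1-b_j),\qquad a_i+a_j=s(b_i+b_j).
\]
We expand $E_n(a)$ using $\varphi(sy)=s\varphi(y)+y\varphi(s)$. The total coefficient of $\varphi(s)$ does not depend on $b$, since $\sum_jb_j=1$. Hence, for some function $Q$ of $x$ alone,
\begin{align*}
E_n(a)&=Q(x)+s\Big[\sum_j\big(\varphi(t+b_j)-\varphi(t+1-b_j)\big)+\sum_{i<j\le d}\varphi(b_i+b_j)-c_nh(b)\Big]\\
&=Q(x)+s\Big[E_d(b)+\sum_jF(b_j)\Big].
\end{align*}
For uniform $b$ this identity reads $G(x)=Q(x)+s\,d\,F(1/d)$. The induction hypothesis and Lemmata~\ref{lem:eq} and~\ref{lem:line} therefore give $E_n(a)\ge G(x)>0$. \qed

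\section{Optimal Simplex Inequalities}\label{sec:simplex}

We first convert Theorem~\ref{thm:ent} into an inequality for point configurations. Both Theorem~\ref{thm:main} and Corollary~\ref{cor:vand} will follow from it.

\subsection{An Inequality for Point Configurations}

\begin{proposition}\label{prop:points}
Let $n\ge2$, let $y_1,\ldots,y_n$ be distinct nonzero vectors in a real pre-Hilbert space, and put
\[
T_i=\prod_{j\ne i}\frac{\|y_i\|}{\|y_i-y_j\|} .
\]
If $0<s\le2/\kappa_n$, then $\sum_iT_i^{\,s}\ge1$. The inequality is strict if the $y_i$ are linearly independent.
\end{proposition}

\begin{proof}
Since $(\sum_iT_i^{\,s})^{1/s}$ is nonincreasing in $s$, we may take $s=2/\kappa_n$. The $T_i$ are invariant under a common dilation of the $y_i$. We choose this dilation so that the numbers
\[
a_i=\frac{\|y_i\|^2}{1+\|y_i\|^2}\in(0,1)
\]
have sum $1$. This is possible because their sum increases continuously from $0$ to $n$ with the dilation factor. Let $\bar a_i=1-a_i$ and $Y=\sum_i\bar a_iy_i$. Then $\bar a_i\|y_i\|^2=a_i$ and $\sum_i\bar a_i=d$, and so
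\[
\sum_{i<j}\bar a_i\bar a_j\|y_i-y_j\|^2=\Big(\sum_i\bar a_i\Big)\Big(\sum_i\bar a_i\|y_i\|^2\Big)-\|Y\|^2=d-\|Y\|^2 .
\]
We also have $\sum_{i<j}(a_i+a_j)=d$. The inequality $\log X\le X-1$ thus yields
\[
\sum_{i<j}(a_i+a_j)\log\frac{\bar a_i\bar a_j\|y_i-y_j\|^2}{a_i+a_j}\le-\|Y\|^2 .
\]
Using $\sum_{j\ne i}(a_i+a_j)=1+(d-1)a_i$, we rewrite this as
\[
-\sum_{i<j}(a_i+a_j)\log\|y_i-y_j\|^2\ge\|Y\|^2+\sum_{i<j}\varphi(a_i+a_j)+\sum_i\big(1+(d-1)a_i\big)\log\bar a_i .
\]
Now add $d\sum_ia_i\log\|y_i\|^2=-d\,h(a)-d\sum_ia_i\log\bar a_i$ to both sides. The left-hand side becomes $2\sum_ia_i\log T_i$, and therefore
\[
2\sum_ia_i\log T_i\ge\|Y\|^2+\sum_{i<j}\varphi(a_i+a_j)-\sum_i\varphi(1-a_i)-d\,h(a)
=\|Y\|^2+E_n(a)-\kappa_nh(a).
\]
Finally, Jensen's inequality gives
\[
\log\sum_iT_i^{\,s}\ge\sum_ia_i\log\frac{T_i^{\,s}}{a_i}
=\frac2{\kappa_n}\sum_ia_i\log T_i+h(a)\ge\frac{\|Y\|^2+E_n(a)}{\kappa_n} .
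\]
The last expression is nonnegative by Theorem~\ref{thm:ent}. It is positive when the $y_i$ are linearly independent, since then $Y\ne0$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

\subsubsection{\textbf{The Case of $q\le q_d$}}
We may assume that $S$ is linearly independent. With the notation of Section~\ref{sec:id}, define
\[
y_i=(\lambda_i\nu_i,\ \tau\nu_i)\in V\oplus V,\qquad J=\{i:y_i\ne0\}=\{i:u\notin L_i\}.
\]
The set $J$ is nonempty because $u\ne0$. If $J=\{i\}$, then $u$ lies in $\bigcap_{j\ne i}L_j$, which is the line through $v_i$. In this case the $i$-th term of the sum in \eqref{eq:main} equals $\gds_0(S)^q$ and the other terms vanish, so equality holds.

Suppose now that $\ell=|J|\ge2$. The vectors $y_i$, $i\in J$, are linearly independent because the $\nu_i$ are. Moreover, $\|y_i\|^2=\lambda_i^2+\tau^2$ and
\[
\|y_i-y_j\|^2=\|\lambda_i\nu_i-\lambda_j\nu_j\|^2+\tau^2\|\nu_i-\nu_j\|^2
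\ge\|\lambda_i\nu_i-\lambda_j\nu_j\|^2+\sigma_{ij}^2\tau^2 .
\]
Proposition~\ref{prop:id} thus implies that, for $i\in J$,
\[
\left(\frac{\gds_0(S_i(u))}{\gds_0(S)}\right)^d\ge\prod_{j\ne i}\frac{\|y_i\|}{\|y_i-y_j\|}
=\prod_{j\in J\setminus\{i\}}\frac{\|y_i\|}{\|y_i-y_j\|} .
\]
By Proposition~\ref{prop:const} we have $q/d\le2/\kappa_n\le2/\kappa_\ell$. We apply Proposition~\ref{prop:points} to the $\ell$ vectors $y_i$, $i\in J$, with $s=q/d$, and obtain
\[
\sum_{i=1}^n\gds_0(S_i(u))^q>\gds_0(S)^q .
\]
This proves \eqref{eq:main} for $q\le q_d$, together with the description of equality.

\subsubsection{\textbf{The Case of $q>q_d$}}
Write $g_i=\gds_0(S_i(u))$. The previous case and the inequality between power means give
\[
\gds_0(S)\le n^{1/q_d}\Big(\frac1n\sum_ig_i^{q_d}\Big)^{1/q_d}\le n^{1/q_d}\Big(\frac1n\sum_ig_i^{q}\Big)^{1/q}.
\]
Since $n^{1/q_d}=\sqrt{2+2/d}$, we obtain both \eqref{eq:main} and \eqref{eq:max}. For the polar sine we start instead from Proposition~\ref{prop:elev} with $I=\{1,\ldots,n\}$. The same reasoning gives the constant $1$ for $q\le1$ and the constant $n^{q-1}$ for $q>1$.

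\subsubsection{\textbf{Optimality of the Constants}}
Taking $u=v_1$ shows that neither constant can be less than $1$. Next, let $e$ be a unit vector, and let $z_1,\ldots,z_n$ be the vertices of a regular simplex in $e^\perp$ with $\|z_i\|=1$ and $\sum_iz_i=0$. Then $\langle z_i,z_j\rangle=-1/d$ and $\|z_i-z_j\|^2=2+2/d$ for $i\ne j$. For $\rho>0$ take
\[
v_i=e+\rho z_i,\qquad u=e=\frac1n\sum_iv_i .
\]
The $v_i$ are linearly independent, and their normals are
\[
\nu_i=\frac{z_i+(\rho/d)e}{(1+\rho^2/d^2)^{1/2}} .
\]
Hence $\tau=0$, and all the $\lambda_i$ are equal and positive. By \eqref{eq:id} and the height formula,
\[
\frac{\gds_0(S_i(u))}{\gds_0(S)}=\Big(\frac{1+\rho^2/d^2}{2+2/d}\Big)^{1/2},\qquad
\frac{\pds_0(S_i(u))}{\pds_0(S)}=\frac{(1+\rho^2)^{1/2}}n .
\]
Letting $\rho\to0$ shows that the constants in Theorem~\ref{thm:main} and in \eqref{eq:max} cannot be lowered. The constant in \eqref{eq:main} exceeds $1$ exactly when $q>q_d$, and the theorem follows. \qed

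\subsection{The Proof of Corollary~\ref{cor:vand}}
Let $X=(x_1,\ldots,x_n)$ and $u\in H$. The simplex inequality is trivial unless $x_1,\ldots,x_n,u$ are distinct. In that case put $y_i=(x_i-u)/\|x_i-u\|^2$. Then $\|y_i-y_j\|=\|x_i-x_j\|\,\|y_i\|\,\|y_j\|$, so
\[
\frac{\mathcal V(X_i(u))}{\mathcal V(X)}=\prod_{j\ne i}\frac{\|u-x_j\|}{\|x_i-x_j\|}=\prod_{j\ne i}\frac{\|y_i\|}{\|y_i-y_j\|} .
\]
Since $q_d/d=2/\kappa_n$, Proposition~\ref{prop:points} gives the first assertion. If $\dim(H)\ge d$, we may take for $X$ a regular simplex and for $u$ its center. Each ratio then equals $(2+2/d)^{-d/2}$, and the simplex inequality for $\mathcal V^q$ forces $q\le q_d/d$. \qed

\section{Ahlfors Regular Measures and Relaxed Simplex Inequalities}\label{sec:ar}

In this section we prove Theorem~\ref{thm:ar}. A locally finite Borel measure $\mu$ on $H$ is \emph{$\gamma$-dimensional Ahlfors regular}, with regularity constant $C_\mu$, if
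\[
C_\mu^{-1}r^\gamma\le\mu(B(x,r))\le C_\mu r^\gamma\quad\text{for all }x\in\supp(\mu)\text{ and }0<r\le\diam(\supp(\mu)).
\]
After a translation we may assume that $w=0\in\supp(\mu)$. We use the following estimate of \cite[Corollary~5.1]{LW}. If $L$ is a linear subspace of dimension $m$, where $1\le m<\gamma$, and if $C\ge1$ and $0<r\le\diam(\supp(\mu))$, then
\begin{equation}\label{eq:cone}
\mu\big(\{u\in B(0,r):\dist(u,L)\le\|u\|/C\}\big)\le2^{m+3\gamma/2}\,C_\mu\,C^{m-\gamma}\,r^\gamma .
\end{equation}

\subsection{Sufficiency of the Conditions}
We may assume that $S$ is linearly independent. Let $m=d+1-k<\gamma$. By Proposition~\ref{prop:elev}, a vector outside $U^k_C(\pds,S,0)$ satisfies $\dist(u,L_I)\le\|u\|/C$ for some $I$ with $|I|=k$. Since $\dim(L_I)=m$, equation~\eqref{eq:cone} gives
\[
\frac{\mu\big(B(0,r)\setminus U_C^k(\pds,S,0)\big)}{\mu(B(0,r))}\le\binom{d+1}k\,2^{m+3\gamma/2}\,C_\mu^2\,C^{m-\gamma}.
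\]
The right-hand side is at most $\epsilon$ once $C$ is large in terms of $\epsilon$, $\gamma$, $d$ and $C_\mu$. If $\gamma>d$, the second inequality of Proposition~\ref{prop:elev} gives the same bound for $\gds$ with $k=1$ and $m=d$. This suffices, because the sets $U_C^k$ increase with $k$.

\subsection{Necessity of the Conditions}
If $0<\gamma\le m$, then every $m$-dimensional subspace carries a finite $\gamma$-dimensional Ahlfors regular measure with $0$ in its support. One can take the product of $m$ copies of the natural measure on a self-similar Cantor set of dimension $\gamma/m$, or Lebesgue measure on a cube when $\gamma=m$.

For the polar sine, let $\gamma\le d+1-k$. Fix a linearly independent $S$ and a set $I$ with $|I|=k$, and place such a measure on $L_I$. For $u\in L_I$ we have $\pds_0(S_i(u))=0$ for all $i\in I$. Thus $U_C^k(\pds,S,0)$ has measure zero for every $C$.

For $\gds$, let $\gamma\le d$. It is enough to consider $k=d$. Place such a measure $\mu$ on a $d$-dimensional subspace $L$, and let $e$ be a unit vector orthogonal to $L$. Choose an orthonormal basis $z_1,\ldots,z_d$ of $L$ such that, for $\mu$-almost every $u$, the coordinates $u_i=\langle u,z_i\rangle$ are nonzero and distinct. Since $\mu(\{0\})=0$, almost every orthonormal basis has this property by Fubini's theorem. For $\rho>0$ the unit vectors
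\[
\nu_i=\frac{e+\rho z_i}{(1+\rho^2)^{1/2}}\quad(1\le i\le d),\qquad\nu_{d+1}=z_1
\]
form a basis of $L+\mathbb Re$. Let $S^\rho$ be the dual basis.

Fix $u\in L$ with nonzero and distinct coordinates, and put $y_i=\langle u,\nu_i\rangle\nu_i$. As $\rho\to0$ we have $y_i/\rho\to u_ie$ for $i\le d$, while $y_{d+1}=u_1z_1\ne0$ is fixed. Here $\tau=0$, so \eqref{eq:id} gives, for every $i\le d$,
\[
\left(\frac{\gds_0(S^\rho_i(u))}{\gds_0(S^\rho)}\right)^d
=\frac{\|y_i\|}{\|y_i-y_{d+1}\|}\prod_{\substack{j\le d\\ j\ne i}}\frac{\|y_i\|}{\|y_i-y_j\|}\longrightarrow0 .
\]
Indeed, the first factor tends to $0$, and the others tend to $|u_i|/|u_i-u_j|$. Hence, for any fixed $C$, almost every $u$ lies outside $U_C^d(\gds,S^\rho,0)$ once $\rho$ is small enough. By dominated convergence the measure of this set tends to $0$, and Theorem~\ref{thm:ar} is proved. \qed

\section{Conclusions and Further Directions}\label{sec:final}

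Theorem~\ref{thm:main} determines the exponents and the constants for both sine functions in every ambient dimension in which they are nontrivial. Two related questions remain.

\subsection*{The Vandermonde product in low dimensions.}
The exponent $q_d/d$ of Corollary~\ref{cor:vand} is optimal when $\dim(H)\ge d$, while Beyn's exponent $1$ is admissible in the plane. For $3\le\dim(H)<d$ the regular simplex does not fit in $H$, and we do not know the optimal exponent.

\subsection*{Entropy inequalities for other block sizes.}
Theorem~\ref{thm:ent} compares the deficits in the inequalities of Bristiel and Caputo for blocks of sizes $2$ and $n-1$. It would be interesting to know the sharp comparison for other pairs of sizes, and whether it has a geometric meaning.

\appendix
\section{}

\subsection{Proof of Proposition~\ref{prop:const}}
The values of $\kappa_2$ and $\kappa_3$ are immediate. For real $x\ge3$ put $N(x)=(x-1)\log\frac{2x}{x-1}$ and $\kappa(x)=N(x)/\log x$. Then
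\[
\kappa'(x)=\frac A{\log x}-\frac B{\log^2x},\qquad
A=N'(x)=\log2+\sum_{j\ge2}\frac1{jx^j},\qquad
B=\frac{N(x)}x=2\varphi\Big(\frac{x-1}{2x}\Big).
\]
The series is at most $1/(2x(x-1))$, so $\log2<A\le\log2+1/12$. The argument of $\varphi$ lies in $[1/3,1/2]$, where $\varphi(1/2)\le\varphi\le1/e$. Hence $\log2\le B\le2/e$. It follows that $A\log x>\log2\cdot\log3>2/e\ge B$, and so $\kappa'>0$. Maximizing the quadratic in $1/\log x$ gives
\[
\kappa'(x)\le\frac{A^2}{4B}\le\frac{(\log2+1/12)^2}{4\log2}<0.218<\frac29 .
\]
Thus for $n\ge4$ we have $\kappa_n>\kappa_{n-1}$ and $\delta=1-(\kappa_n-\kappa_{n-1})>7/9$.

If $n=4$, then $\delta=3\log(3/2)/\log4>0.877$ and $\theta_3=2\log(3/2)/\log3<0.739$. If $n\ge5$, then $\theta_{n-1}<0.63$, because $\theta_4=3\log(4/3)/\log4<0.623$ and $\theta_d<1/\log5<0.622$ for $d\ge5$. In both cases $\delta-\theta_{n-1}>0.135$. \qed

\subsection{Proof of Lemma~\ref{lem:one}}
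If $G''$ had constant sign on $(x_0,1)$, then $G$ would be strictly monotone, contradicting $G(x_0)=G(1)$. Hence there is a point $x_1$ such that $G''>0$ on $(x_0,x_1)$ and $G''<0$ on $(x_1,1)$. The conditions at $x_0$ give $G>0$ on $(x_0,x_1]$. Concavity and $G(1)=0$ then give $G>0$ on $[x_1,1)$. \qed

\subsection{Proof of Proposition~\ref{prop:bc}}
We use a standard reduction to one variable. Put $\theta=\theta_d$ and $\psi(y)=\varphi(1-y)-\theta\varphi(y)$. The sum $\sum_j\psi(b_j)$ vanishes at the uniform vector and at the vertices of $\Delta_d$. Since $\psi''(y)=\theta/y-1/(1-y)$, the function $\psi$ is strictly convex on $[0,y_0]$ and strictly concave on $[y_0,1]$, where $y_0=\theta/(1+\theta)$.

Let $b$ minimize the sum, and suppose that $b$ is not a vertex. At most one coordinate lies in $(y_0,1)$, since two such coordinates could be moved apart to decrease the sum. The coordinates in $[0,y_0]$ are all equal, since otherwise averaging them would decrease it. Up to order, then, $b=\big(x,\frac{1-x}{d-1},\ldots,\frac{1-x}{d-1}\big)$ with $x\ge1/d$. Let $K(x)$ be the value of the sum at this vector. We have $K(1/d)=K'(1/d)=K(1)=0$ and
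\[
xK''(x)=\theta-\frac x{d-2+x}-(1-\theta)\frac x{1-x},
\]
which is strictly decreasing. Lemma~\ref{lem:one} gives $K\ge0$ on $[1/d,1]$. \qed

\begin{thebibliography}{9}

\bibitem{Be1} W.-J. Beyn, \emph{On a generalized notion of metrics}, arXiv:2305.17081.

\bibitem{Be2} W.-J. Beyn, \emph{On generalized metrics of Vandermonde type}, arXiv:2412.01342.

\bibitem{BC} A. Bristiel and P. Caputo, \emph{Entropy inequalities for random walks and permutations}, arXiv:2109.06009.

\bibitem{DR} M.-M. Deza and I. G. Rosenberg, \emph{$n$-Semimetrics}, European J. Combin. \textbf{21} (2000), 797--806.

\bibitem{Er} F. Eriksson, \emph{The law of sines for tetrahedra and $n$-simplices}, Geom. Dedicata \textbf{7} (1978), 71--80.

\bibitem{Ha} T. Hayashi, \emph{Two theorems on complex numbers}, T\^ohoku Math. J. \textbf{4} (1913/14), 68--70.

\bibitem{KMT} G. Kiss, J.-L. Marichal and B. Teheux, \emph{A generalization of the concept of distance based on the simplex inequality}, arXiv:1611.07826.

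\bibitem{LW} G. Lerman and J. T. Whitehouse, \emph{On $d$-dimensional $d$-semimetrics and simplex-type inequalities for high-dimensional sine functions}, J. Approx. Theory \textbf{156} (2009), 52--81. Statement numbers refer to arXiv:0805.1430.

\bibitem{LW1} G. Lerman and J. T. Whitehouse, \emph{High-dimensional Menger-type curvatures -- Part I: Geometric multipoles and multiscale inequalities}, arXiv:0805.1425.

\end{thebibliography}

\end{document}
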